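# Quantum Illumination at Any Reflectivity: An Optimal Transmitter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Detection of a reflecting target in thermal light is studied, for a transmitter that spreads a limited mean number of photons over $n$ modes and keeps an arbitrary entangled idler. One explicit probe state is shown to attain the best possible error exponent for every reflectivity, signal brightness, positive noise level, and distribution of the return phase. The probe depends only on $n$ and the energy budget. Its total photon number has a hard lower cutoff and a polynomial upper tail. When the reflectivity $\kappa$ and the noise level $N_B$ satisfy $\kappa\le N_B/(N_B+1)$, its error probability is within a polynomial factor of the optimum at finite $n$, uniformly over the priors. For a uniformly random phase, the optimal exponent is given by a single-letter formula. For a known phase, the two-mode squeezed vacuum, conjectured to be optimal by De Palma and Borregaard, is proved strictly suboptimal at all parameter values, with a loss of exact order $\kappa^2$ for weak targets.

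**Keywords:** channel discrimination, error exponent, photon-number constraint, quantum illumination, thermal noise, two-mode squeezed vacuum

## I. Introduction

This paper concerns the best way to decide whether a reflecting object is present in a region filled with thermal light. A transmitter sends $n$ modes toward the region, with at most $N_S$ photons per mode on average, and keeps an idler that may be entangled with them. If the target is present, each returned mode has annihilation operator
$$\hat r=\sqrt\kappa\,e^{i\phi}\hat s+\sqrt{1-\kappa}\,\hat e, \tag{1}$$
where $\hat s$ is the signal, $\hat e$ is the background, $\kappa$ is the reflectivity and $\phi$ is the return phase. Otherwise only background light returns. This task, quantum illumination, was introduced by Lloyd [1]. Tan *et al.* [2] showed that for weak signals in bright noise, copies of the two-mode squeezed vacuum (TMSV) give four times the error exponent of any classical transmitter.

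Which transmitter is best has been known only in special regimes. De Palma and Borregaard [3] proved that the TMSV maximizes the false-alarm exponent at a fixed miss probability. They conjectured that it is also optimal for the average error probability. Nair and Gu [4] gave a lower bound on the average error probability of every probe, which the TMSV approaches when both $\kappa$ and $N_S$ are small. The noiseless case is treated in [6], and receivers for an unknown phase are studied in [7], [8].

The closest work is that of Bradshaw *et al.* [5]. Among probes that repeat one two-mode state, they proved that the TMSV is optimal in the limit $\kappa\to0$. For $\kappa>0$ they found slightly better states numerically, in a model whose background is not rescaled with $\kappa$. They left open the optimal probe at nonzero reflectivity and the use of multipartite entanglement. We determine an exponent-optimal probe in the model of [2]–[4], allowing arbitrary entanglement among all modes.

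Two effects compete. Errors are dominated by occasions on which the probe happens to contain few photons, so a concentrated photon number helps, as noted in [4]. The same effect favors codes on a power shell over Gaussian codes [9]. A definite photon number, however, carries no phase reference. Since an upper tail costs almost no energy, the fluctuations needed for a phase reference can all be placed above the budget.

We show that this one-sided design is optimal. The main step is that every component of a suitably smoothed probe below the budget can be deleted with almost no loss. We also evaluate the optimal exponent exactly for a uniformly random phase, and up to $O(\kappa^2)$ for a known phase. The conjecture of [3] turns out to fail at every parameter value, although it is correct to first order in $\kappa$ against all multimode probes.

Section II fixes the model. Section III states the main theorem and describes the symmetry of the problem, and Section IV proves the theorem. Section V gives a version for finite $n$. Section VI evaluates the exponent in three cases, and Section VII lists what remains open.

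## II. Basic Problem Formulation

Logarithms are natural throughout.

*Parameters:* We fix $N_S>0$, $N_B>0$ and $0<\kappa<1$, and write
$$a=1-\frac{\kappa}{N_B+1},\qquad b=\frac{N_B}{N_B+1},\qquad\text{so that } 0<b<a<1 .$$

*Probe:* Any joint state of $n$ signal modes and an idler. It is admissible if the total signal photon number $\hat N$ has mean at most $nN_S$. All modes are sent before any return is processed.

*Channel:* Under $H_0$ (no target), each signal mode is replaced by a thermal state with mean photon number $N_B$. Under $H_1$, each undergoes (1), with independent thermal backgrounds of mean $N_B/(1-\kappa)$. The phase $\phi$ is common to all modes and has an arbitrary fixed distribution. A point mass describes a known phase. The joint state of idler and return under $H_h$ is $\rho_h$.

*Probability of error:* For priors $\pi_0,\pi_1>0$ and positive trace-class operators $A,B$, let
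$$\mathrm{err}(A,B)=\min_{0\le T\le I}\ \pi_0\operatorname{tr}AT+\pi_1\operatorname{tr}B(I-T).$$
A projector attains the minimum. The functional is homogeneous, concave, monotone in each argument and additive over direct sums. It cannot decrease when a channel is applied to both arguments.

For a positive trace-class operator $\sigma$ on the signal modes, let $P(\sigma)=\mathrm{err}(\rho_0,\rho_1)$ when the probe is a purification of $\sigma$. Every extension of $\sigma$ arises from a purification by a channel on the idler, and so has error at least $P(\sigma)$.

*Optimal exponent:* Let $P_n^*$ be the infimum of the error probability over admissible probes, and set
$$E^*=\liminf_{n\to\infty}-\frac1n\log P_n^* .$$

Nair and Gu [4] proved that $P_n^*\ge\pi_0\pi_1a^{nN_S}$ for a known phase. By concavity this holds for every phase distribution, so
$$E^*\le N_S\log(1/a)<N_S\log(1/b). \tag{2}$$
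Our goal is a probe that attains $E^*$.

## III. The Optimal Probe and Its Symmetry

Let $\Pi_k$ project onto the $k$-photon subspace of $n$ modes, whose dimension is $d_k=\binom{n+k-1}{k}$. A *profile* is a summable nonnegative sequence $u=(u_k)_{k\ge0}$, and the profile of $\sigma$ is $u_k=\operatorname{tr}\sigma\Pi_k$. With an idler of $n$ modes, define
$$|\Psi_u\rangle=\sum_{k\ge0}\sqrt{\frac{u_k}{d_k}}\sum_{k_1+\dots+k_n=k}|k_1,\dots,k_n\rangle_{\rm idler}\,|k_1,\dots,k_n\rangle_{\rm signal}.$$
This vector purifies $\sum_ku_k\Pi_k/d_k$. We denote its error by $P_n[u]$.

Let
$$w_k=\frac{4}{(k+1)(k+2)(k+3)},\qquad K=\lfloor nN_S\rfloor-1,\qquad v_k=\begin{cases}0,&k<K,\\ w_{k-K},&k\ge K,\end{cases}$$
where $nN_S\ge1$. Since $\sum_{j\ge k}w_j=2/((k+1)(k+2))$, the sequence $w$ is a probability distribution with mean one. Hence $\Psi_v$ has mean photon number $\lfloor nN_S\rfloor$ and is admissible.

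**Theorem 1.** *For all $N_S,N_B>0$, all $0<\kappa<1$, and every phase distribution, the probe $\Psi_v$ attains the optimal exponent:*
$$E^*=\liminf_{n\to\infty}-\frac1n\log P_n[v].$$

The transmitter therefore needs no knowledge of $\kappa$, $N_B$ or the phase distribution. We will often use that $w$ is decreasing and that
$$w_k\ge\frac{2}{3(k+1)^3}\quad(k\ge0),\qquad w_k\le v_k\le(K+1)^3w_k\quad(k\ge K). \tag{3}$$

We first reduce the problem to profiles. The averaging argument is standard for covariant channels [10], [11]. Here it is applied to all passive linear transformations of the modes.

**Lemma 1.**

1. *$P(\sum_ic_i\sigma_i)\le\sum_ic_iP(\sigma_i)$ for $c_i\ge0$.*
2. *If $\sigma$ is an operator on $n$ modes with profile $u$, then $P_n[u]\le P(\sigma)$.*
3. *If $\sigma$ is an operator on fewer than $n$ modes with profile $u$, then $P_n[u*z]\le P(\sigma)$ for every probability distribution $z$ on the nonnegative integers, where $*$ denotes convolution.*

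*Proof:* For 1), take the extension that stores $i$ in the idler together with a purification of $\sigma_i$.

For 2), a passive unitary $U\in U(n)$ commutes with both channels, so $P(U\sigma U^\dagger)=P(\sigma)$. The function $P$ is convex by 1). It is also continuous in trace norm, because canonical purifications are at distance $\|\sqrt\sigma-\sqrt{\sigma'}\|_2\le\|\sigma-\sigma'\|_1^{1/2}$. Thus Haar averaging cannot increase $P$. By Schur's lemma the average of $\sigma$ is $\sum_ku_k\Pi_k/d_k$.

For 3), append one mode with photon distribution $z$ and fill any remaining modes with vacuum. The receiver may ignore the new modes, so the error does not increase. Now apply 2). ∎

*Block structure:* Let $n\ge2$. For the probe $\Psi_u$, both $\rho_0$ and $\rho_1$ commute with $\bar U\otimes U$. Write $\hat c_j$ for the idler modes, and put $J_+=\sum_j\hat c_j^\dagger\hat r_j^\dagger$ and $J_-=J_+^\dagger$. Let $\mathcal H_{pq}$ be the kernel of $J_-$ among vectors with $p$ idler and $q$ return photons.

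These are the spaces of complex spherical harmonics [12, Ch. 12]. They are irreducible and pairwise inequivalent under $U(n)$, and the space with $k$ idler and $\ell$ return photons is
$$\bigoplus_{m=0}^{\min(k,\ell)}J_+^m\,\mathcal H_{k-m,\ell-m}.$$
In particular, $\Delta_{pq}:=\dim\mathcal H_{pq}=d_pd_q-d_{p-1}d_{q-1}$, with $d_{-1}=0$.

The whole space is thus $\bigoplus_{p,q}\mathcal H_{pq}\otimes\ell^2$. In block $(p,q)$, the basis vector $|m\rangle$ of $\ell^2$ has $k=p+m$ idler photons and $\ell=q+m$ return photons. Since $[J_-,J_+]=n+\hat k+\hat\ell$,
$$J_+|m\rangle=\sqrt{(m+1)(n+p+q+m)}\,|m+1\rangle. \tag{4}$$
By Schur's lemma,
$$P_n[u]=\sum_{p,q}\mathrm{err}\big(\rho_0^{pq}[u],\rho_1^{pq}[u]\big), \tag{5}$$
where $\rho_h^{pq}[u]$ is the block of $\rho_h$ traced over $\mathcal H_{pq}$. The operator $\rho_0^{pq}[u]$ is diagonal, with entries
$$c_{pq}\,\frac{u_kb^k}{d_k}\quad(k\ge p),\qquad c_{pq}=\Delta_{pq}(1-b)^nb^{q-p}. \tag{6}$$

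*The state under $H_1$:* Channel (1) is a pure loss of transmissivity $1-a$, followed by a quantum-limited amplifier of gain $N_B+1$ and a phase shift [4], [13]. The amplifier maps $|s\rangle$ to $(1-b)^{(s+1)/2}\exp(\sqrt b\,\hat r^\dagger\hat e_2^\dagger)|s,0\rangle$. Put $\xi=e^{i\phi}\sqrt{(1-a)(1-b)}$, and let $f$ multiply the $k$-photon idler subspace by $\sqrt{u_k/d_k}$. Including the environments $\hat e_1,\hat e_2$ of the two stages, the output is
$$(1-b)^{n/2}f\exp\Big(\xi J_++\sqrt a\sum_j\hat c_j^\dagger\hat e_{1j}^\dagger+\sqrt b\sum_j\hat r_j^\dagger\hat e_{2j}^\dagger\Big)|0\rangle. \tag{7}$$
Tracing out the environments gives
$$\rho_1=(1-b)^n\,\mathbf E_\phi\big[f\,e^{\xi J_+}a^{\hat k}b^{\hat\ell}e^{\bar\xi J_-}f\big]. \tag{8}$$
Each matrix element in (8) is a finite sum. Together, (4)–(8) give an explicit expression for $P_n[v]$.

## IV. Proof of Optimality

We turn an arbitrary good probe into $\Psi_v$. A change of profile from $u$ to $v$ conjugates both states by the diagonal operator with entries $\sqrt{v_k/u_k}$. The first lemma controls such a conjugation.

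**Lemma 2.** *Let $A,B$ be positive trace-class operators and $T$ a projector. Let $F\ge0$ commute with $A$. Suppose $\|F\|^2\le M$ and $\|Fx\|^2\ge\delta\|x\|^2$ on the range of $T$, where $0<\delta\le M$. Then*
$$\mathrm{err}(FAF,FBF)\le\frac{M^2}{\delta}\big[\pi_0\operatorname{tr}AT+\pi_1\operatorname{tr}B(I-T)\big].$$

*Proof:* Let $T'$ project onto the range of $FT$. With the inverse taken on the range of $T$,
$$T'=FT(TF^2T)^{-1}TF\le FTF/\delta.$$
Since $F$ commutes with $A$, we have $F^2AF^2\le M^2A$. Hence $\operatorname{tr}FAFT'\le(M^2/\delta)\operatorname{tr}AT$. Also $(I-T')FT=0$, so
$$\operatorname{tr}FBF(I-T')=\operatorname{tr}\big[(I-T)B(I-T)\,F(I-T')F\big]\le M\operatorname{tr}B(I-T).$$
Finally $M\le M^2/\delta$. ∎

For the profile $v$, the operator $F$ vanishes below $K$, so Lemma 2 need not apply. The next lemma shows that wherever it fails, the receiver can afford to declare the target present.

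**Lemma 3.** *Suppose that a profile $u$ and constants $0<\lambda\le\Lambda$ satisfy*
$$\lambda v_k\le u_k\le\Lambda v_k\quad(k\ge K),\qquad \frac{u_kb^k}{d_k}\ge\lambda\frac{b^K}{d_K}\quad(k<K). \tag{9}$$
*Then $P_n[v]\le(2\Lambda/\lambda^2)P_n[u]$.*

*Proof:* By (5) it suffices to treat one block. Let $T$ be an optimal projector for $u$ in that block, and let $Q$ project onto $k<K$.

Suppose first that $\|QT\|^2\le1/2$. The operator $F=\operatorname{diag}\sqrt{v_k/u_k}$ commutes with $\rho_0^{pq}[u]$ and has $\|F\|^2\le1/\lambda$. For $x$ in the range of $T$,
$$\|Fx\|^2\ge\Lambda^{-1}\|(I-Q)x\|^2\ge(2\Lambda)^{-1}\|x\|^2.$$
Lemma 2 gives the factor $2\Lambda/\lambda^2$.

Otherwise $\operatorname{tr}QT\ge\|QT\|^2>1/2$. By (6) and (9), $\rho_0^{pq}[u]\ge\lambda c_{pq}(b^K/d_K)Q$. Since $b^k/d_k$ is decreasing and $v$ is a probability distribution on $k\ge K$,
$$\operatorname{tr}\rho_0^{pq}[v]\le c_{pq}\frac{b^K}{d_K}\le\frac2\lambda\operatorname{tr}\rho_0^{pq}[u]\,T .$$
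Declaring $H_1$ on the whole block therefore increases its error by a factor of at most $2/\lambda\le2\Lambda/\lambda^2$. ∎

The upper bound in (9) involves arbitrarily large $k$. Very large photon numbers, however, have a negligible effect. We use the gentle measurement bound [14]: if $A\ge0$, $\operatorname{tr}A\le1$ and $Q$ is a projector, then
$$\|A-QAQ\|_1\le2\sqrt{\operatorname{tr}A(I-Q)}. \tag{10}$$

**Lemma 4.** *There is $c>0$ such that, for all large $n$, any two profiles $u,u'$ of mass at most one that agree on $k\le n^3$ satisfy $P_n[u']\le P_n[u]+5e^{-cn^2}$.*

*Proof:* Condition on the idler count $k$. Under $H_0$, the return count $\ell$ is a sum of $n$ independent geometric variables of mean $N_B$. Under $H_1$, the loss and amplifier description adds $k$ independent terms of mean $\kappa$. Each is zero with probability $a$, and otherwise is one plus such a geometric variable. By Chernoff's bound, for large $n$ and all $k\ge n^2$, each of
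$$\Pr\nolimits_0[\ell\ge\kappa k/2],\qquad\Pr\nolimits_1[\ell<\kappa k/2],\qquad\Pr\nolimits_h[\ell>(1+\kappa)k/2]$$
is at most $e^{-ck}$.

Blocks with $p-q>n^2$ have $k>n^2$. Comparing $\ell$ with $\kappa k/2$ shows that they contribute at most $e^{-cn^2}$ to $P_n[u']$.

In the other blocks, $k>n^3$ forces $\ell\ge k-n^2>(1+\kappa)k/2$. By (10), the restriction of each state to these blocks is within $2e^{-cn^3/2}$ of its compression to $k\le n^3$. Those compressions are the same for $u$ and $u'$. ∎

It remains to produce a profile satisfying (9). We do so by mixing good probes on smaller numbers of modes.

**Lemma 5.** *Let $R\ge0$ and $\eta>0$. Suppose that for every large $j$ there is a state $\sigma_j$ on $j$ modes, not necessarily admissible, with*
$$P(\sigma_j)\le e^{-jR},\qquad\Pr\nolimits_{\sigma_j}[\hat N\le jN_S+1]\ge e^{-j\eta}. \tag{11}$$

1. *There is a constant $C$ such that, for every large $n$, some profile $u$ of mass at most one satisfies*
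$$P_n[u]\le Ce^{-nR},\qquad u_k\ge\frac{e^{-n\eta}}{K+1}\,e^{-(K-k)^+R/N_S}\,w_k\quad(k\ge0). \tag{12}$$
2. *If $R\le N_S\log(1/b)$, then $\liminf_n-\frac1n\log P_n[v]\ge R-2\eta$.*

*Proof:* For $0\le i\le K$, take $\sigma_j$ with $j=\lfloor(i-1)/N_S\rfloor<n$. For the boundedly many $i$ for which this $j$ is too small, take a one-mode vacuum instead. The chosen state has error at most $C'e^{-iR/N_S}$, and its profile $u^{(i)}$ gives mass at least $e^{-n\eta}$ to $\{0,\dots,i\}$. Set
$$u=\frac1{K+1}\sum_{i=0}^Ke^{-(K-i)R/N_S}\,\big(u^{(i)}*w\big).$$
Lemma 1 gives $P_n[u]\le C'e^{-KR/N_S}\le Ce^{-nR}$. Since $w$ is decreasing, $(u^{(i)}*w)_k\ge e^{-n\eta}w_k$ for $k\ge i$. The term $i=\min(k,K)$ now yields (12).

For 2), note that $e^{-R/N_S}\ge b$ and that $d_k$ is increasing. By (3) and (12), both lower bounds in (9) hold with
$$\lambda=\frac{e^{-n\eta}}{2(K+1)^4}.$$
Lower $u_k$ to $\lambda v_k$ for all $k>n^3$. The resulting profile satisfies all of (9) with $\Lambda=1/w_{n^3}$. Lemmas 3 and 4 give
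$$P_n[v]\le n^{O(1)}e^{2n\eta}\big(Ce^{-nR}+5e^{-cn^2}\big),$$
which proves 2). ∎

*Proof of Theorem 1:* Since $\Psi_v$ is admissible, its exponent is at most $E^*$. For the reverse inequality we may assume $E^*>0$. Take $0\le R<E^*$. For every large $j$ there is an admissible $\sigma_j$ with $P(\sigma_j)\le e^{-jR}$. By Markov's inequality,
$$\Pr\nolimits_{\sigma_j}[\hat N\le jN_S+1]\ge\frac1{jN_S+1},$$
so (11) holds for every $\eta>0$. By (2), part 2) of Lemma 5 applies. Let $\eta\to0$ and $R\to E^*$. ∎

## V. Finitely Many Modes and Arbitrary Priors

When the noise is not too weak, the comparison can be made at each $n$. The hypothesis below holds, for example, whenever $N_B\ge1$ and $\kappa\le1/2$.

**Theorem 2.** *Let $\kappa\le N_B/(N_B+1)$ and $n\ge4$, and let the budget $\bar N=nN_S$ be a positive integer. For all priors and every phase distribution,*
$$P_n^*\le P_n[v]\le C_nP_n^*,\qquad C_n=\frac{24\,n^5(\bar N+1)^{16}}{b^5(1-b)^3}.$$

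*Proof:* We first extract a part common to both channels. Put $N'=N_B-\kappa>0$ and $\gamma=N'/N_B$. The hypothesis says that $\gamma\ge b$.

Channel (1) can be realized by heterodyne detection with outcome $\alpha$, followed by preparation of a thermal state of mean $N'$ displaced by $\sqrt\kappa e^{i\phi}\alpha$. That state, $\tau_\alpha$, satisfies
$$\tau_\alpha\ge\frac{|0\rangle\langle0|}{\langle0|\tau_\alpha^{-1}|0\rangle}=\frac{e^{-\kappa|\alpha|^2/N'}}{N'+1}|0\rangle\langle0|.$$
Moreover,
$$\int e^{-\kappa|\alpha|^2/N'}|\alpha\rangle\langle\alpha|\,\frac{d^2\alpha}{\pi}=\gamma^{\hat N+1},\qquad\frac{\gamma}{N'+1}\ge b(1-b).$$
So, for every one-mode operator $0\le W\le b^{\hat N}$, channel (1) dominates the map
$$\sigma\mapsto b(1-b)\operatorname{tr}(W\sigma)\,|0\rangle\langle0|$$
in the completely positive order. The channel under $H_0$ also dominates it, because its thermal output is at least $(1-b)|0\rangle\langle0|$.

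Let $u$ be an admissible profile. Apply this domination with $W=b^{\hat N}$ on one mode and $W=|0\rangle\langle0|$ on two others. Monotonicity of $\mathrm{err}$ gives
$$P_n[u]\ge b^3(1-b)^3P(\sigma'),$$
where $\sigma'$ is the operator on $n-3$ modes whose eigenvalue on the $k$-photon subspace is
$$r_k=\sum_{s\ge0}b^s\frac{u_{k+s}}{d_{k+s}}.$$
Note that $r_kb^k$ is nonincreasing. The profile of $\sigma'$ has mass at most one and equals $u'_k=h_kd_kr_k$, where
$$h_k=\prod_{i=1}^3\frac{n-i}{n-i+k},\qquad\frac1{(k+1)^3}\le h_k\le\frac{n^3w_k}{4}.$$
Put $u''=u'*w$. Lemma 1 gives $P_n[u'']\le P(\sigma')$. We verify (9) for $u''$, with $K=\bar N-1$.

For the upper bound, $u'_k\le h_k\le n^3w_k/4$, and $w_j\le8w_k$ for $j\ge k/2$. Splitting the convolution at $k/2$ gives $u''_k\le(8+2n^3)w_k$. By (3) we may take $\Lambda=3n^3$.

For the lower bounds, Markov's inequality gives some $k\le K+1$ with $u_k\ge(\bar N+1)^{-2}$. We have $u'_k\ge h_ku_k$. Also $u'_K\ge bh_Ku_{K+1}/n$, because $d_{K+1}\le nd_K$. Hence some $i\le K$ has
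$$u'_i\ge\lambda_0:=\frac{b}{n(\bar N+1)^5}.$$
For $k\ge i$ it follows that $u''_k\ge\lambda_0w_k$. For $k<i$,
$$\frac{u''_kb^k}{d_k}\ge w_0h_kr_kb^k\ge w_0h_ir_ib^i=w_0\frac{u'_ib^i}{d_i}\ge w_0\lambda_0\frac{b^K}{d_K}.$$
By (3), both lower bounds in (9) hold with $\lambda=\lambda_0/(2\bar N^3)$.

Lemma 3 now gives $P_n[v]\le C_nP_n[u]$. By Lemma 1, the infimum of $P_n[u]$ over admissible profiles is $P_n^*$. ∎

Suppose that some admissible probe and test have false-alarm and miss probabilities $P_F,P_M>0$. Apply Theorem 2 with $\pi_0:\pi_1=P_M:P_F$. Then $\Psi_v$ has a test whose two error probabilities are at most $2C_nP_F$ and $2C_nP_M$. In this regime the same probe thus attains the entire tradeoff between the two error exponents.

## VI. Examples

We now evaluate $E^*$ for a uniformly random phase, for dim signals, and for a known phase. All three cases use the distribution of $(q,m)$ given the idler count $k$. This distribution does not depend on the profile or the phase. By (4), (6) and (8), it is
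$$P_0(q,m|k)=(1-b)^nb^{q+m}\frac{\Delta_{k-m,q}}{d_k}, \tag{13}$$
$$P_1(q,m|k)=P_0(q,m|k)\,a^k\sum_{j=0}^m\binom mj\binom{n+k+q-1}{j}x^j,\qquad x=\frac{(1-a)(1-b)}{ab}. \tag{14}$$

### A. Uniformly Random Phase

Let $g(y)=(1+y)\log(1+y)-y\log y$, and let $H$ be the binary entropy function. Define
$$I(\mu,\nu)=g(N_S)-g(N_S-\mu)-g(\nu)-\log(1-b)-(\mu+\nu)\log b,$$
$$L(\mu,\nu)=N_S\log a+\max_{0\le\zeta\le\mu}\Big[\mu H\Big(\frac\zeta\mu\Big)+(1+N_S+\nu)H\Big(\frac{\zeta}{1+N_S+\nu}\Big)+\zeta\log x\Big],$$
where the maximum is zero at $\mu=0$.

**Theorem 3.** *If $\phi$ is uniformly distributed, then*
$$E^*=\min_{0\le\mu\le N_S,\ \nu\ge0}\ \max\{I(\mu,\nu),\,I(\mu,\nu)-L(\mu,\nu)\}. \tag{15}$$
*This exponent is also attained by the profile concentrated at $k=\lfloor nN_S\rfloor$, with a receiver that measures $(q,m)$.*

*Proof:* Averaging over $\phi$ removes the off-diagonal entries of (8) in every block. Therefore
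$$P_n[u]=\sum_ku_ke_{n,k},\qquad e_{n,k}=\sum_{q,m}\min_{h}\pi_hP_h(q,m|k).$$
Let $K'=\lfloor nN_S\rfloor+1$. An admissible profile gives mass at least $1/(nN_S+1)$ to $k\le K'$. For such $k$, part 3) of Lemma 1 gives $e_{n+1,K'}\le e_{n,k}$. Hence
$$\frac{e_{n+1,K'}}{nN_S+1}\le P_n^*\le e_{n,\lfloor nN_S\rfloor}.$$

It remains to evaluate $e_{n,k}$ as $k/n\to N_S$. We have
$$\frac{n-1}{n+p-1}\,d_pd_q\le\Delta_{pq}\le d_pd_q.$$
Stirling's formula applied to (13) and (14) gives, uniformly for $q\le Cn$,
$$\log P_0=-nI(m/n,q/n)+o(n),\qquad\log(P_1/P_0)=nL(m/n,q/n)+o(n).$$
There are polynomially many such terms. For the others, use
$$P_0(q,m|k)\le b^m\,(1-b)^nd_qb^q. \tag{16}$$
The factor after $b^m$ is a negative binomial distribution in $q$. Thus the terms with $q>Cn$ have an arbitrarily large exponent once $C$ is large. Continuity of $I$ and $L$ now gives (15). ∎

### B. Dim Signals

**Corollary 1.** *For all $\kappa$, $N_B$ and phase distributions,*
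$$\lim_{N_S\to0}\frac{E^*}{N_S}=-\log\Big(1-\frac{\kappa}{N_B+1}\Big).$$

*Proof:* The upper bound is (2). For the lower bound, use the profile concentrated at $k=\lfloor nN_S\rfloor$, with $N_S<1$. Declare $H_1$ when $m\ge M:=\lceil\alpha k\rceil$, where $0<\alpha<1-a$.

The subspace with counts $(k,\ell)$ and $m\ge M$ has dimension $d_{k-M}d_{\ell-M}$. So the false-alarm probability is $b^Md_{k-M}/d_k\le N_S^{\alpha k}$.

In (7), the term in which $j$ photons survive the loss lies in the range of $J_+^j$, and so has $m\ge j$. Here $j$ is binomial with parameters $k$ and $1-a$. The miss probability is therefore at most $e^{-kd(\alpha\|1-a)}$, where $d(\cdot\|\cdot)$ is the binary divergence. Thus
$$E^*/N_S\ge\min\{\alpha\log(1/N_S),\,d(\alpha\|1-a)\}.$$
Let $N_S\to0$ and then $\alpha\to0$. ∎

The bound of [4] is thus the exact exponent per photon at unlimited bandwidth, for every reflectivity.

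### C. Known Phase

Let $E_{\rm T}$ be the error exponent of $n$ copies of the TMSV with mean signal photon number $N_S$, under optimal joint measurement.

**Theorem 4.** *Suppose that the phase is known.*

1. *$E^*>E_{\rm T}$ for all $N_S,N_B>0$ and $0<\kappa<1$.*
2. *For fixed $N_S,N_B>0$ there are constants $c,C>0$ such that $c\kappa^2\le E^*-E_{\rm T}\le C\kappa^2$ for all small $\kappa$. In particular,*
$$E^*=\frac{\kappa N_S}{(N_B+1)(1+\sqrt t)^2}+O(\kappa^2),\qquad t=\frac{N_SN_B}{(N_S+1)(N_B+1)}. \tag{17}$$

Part 1) refutes the conjecture of [3] at every parameter value. The leading term of (17) was obtained in [5] for repeated two-mode probes. As a bound on all probes, it improves (2) for weak targets by the factor $(1+\sqrt t)^2$, which approaches four when signal and noise are bright. The Appendix contains the proof.

## VII. Conclusions

A single probe, determined by the number of modes and the energy budget, attains the optimal error exponent of quantum illumination. It differs from a product of TMSV states only in the distribution of its total photon number. For weak targets the TMSV loses only at second order in the reflectivity, so no multimode probe improves its leading term.

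For a known phase and general $\kappa$, we have identified the optimal exponent as the lower limit of an explicit sequence, but have not found a closed form for it. We have also not treated transmitters that adapt to earlier returns, or extended Theorem 2 to $\kappa>N_B/(N_B+1)$.

## Appendix

### A. Proof of Theorem 4

For one copy of the TMSV, let $Q_s=\operatorname{tr}\rho_0^s\rho_1^{1-s}$. The quantum Chernoff theorem [15], [16], which also holds in infinite dimension [17], states that
$$\mathrm{err}(A,B)\le\operatorname{tr}A^sB^{1-s}\quad(0\le s\le1),\qquad E_{\rm T}=\max_{0\le s\le1}(-\log Q_s).$$

Let $\theta=N_S/(N_S+1)$, so that $t=\theta b$. The product of $n$ TMSV states is $\Psi_{u^{\rm T}}$ with $u^{\rm T}_k=d_k(1-\theta)^n\theta^k$. For bounded $k/n$,
$$\log u^{\rm T}_k=-nD(k/n)+O(\log n),\qquad D(y)=y\log\frac y{N_S}-(1+y)\log\frac{1+y}{1+N_S}. \tag{18}$$
Here $D(N_S)=D'(N_S)=0$ and $D''(y)=1/(y(1+y))$.

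#### 1) The exponent of the TMSV

Put $\Sigma=1+N_S+N_B+\kappa N_S$, and let $y_0$ be the smaller root of $y(\Sigma-y)=\kappa N_S(N_S+1)$. The state $\rho_1$ is a two-mode squeezed thermal state. Its occupations are $N_S-y_0$ and $N_B+\kappa N_S-y_0$, both positive, and its squeezing parameter $r$ satisfies $\sinh^2r=y_0/(\Sigma-2y_0)$.

Let $\theta_1,b_1$ be the values of $N/(N+1)$ at these two occupations. The Gaussian overlap formula [18] gives
$$Q_s=\frac{[(1-\theta)(1-b)]^s\,[(1-\theta_1)(1-b_1)]^{1-s}}{(1-\theta^s\theta_1^{1-s})(1-b^sb_1^{1-s})+\sinh^2r\,(1-t^s)\big(1-(\theta_1b_1)^{1-s}\big)}.$$
We have $Q_0=Q_1=1>Q_{1/2}$, so an optimal $s^*$ lies in $(0,1)$.

As $\kappa\to0$, both $\theta_1-\theta$ and $b_1-b$ are $O(\kappa)$. Without the squeezing term, the fraction is a Chernoff coefficient of geometric distributions and equals $1-O(\kappa^2)$. Also
$$\sinh^2r=\frac{\kappa N_S(N_S+1)}{(1+N_S+N_B)^2}+O(\kappa^2).$$
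Hence, uniformly in $s$,
$$-\log Q_s=\frac{\kappa N_S}{N_B+1}\cdot\frac{(1-t^s)(1-t^{1-s})}{(1-t)^2}+O(\kappa^2).$$
Thus $s^*\to1/2$, and $E_{\rm T}$ has the expansion on the right of (17).

#### 2) Lower bound on $E^*$

Let $0<\delta<N_S$. Let $\sigma_j$ consist of $j-1$ TMSV signal modes and one coherent state with mean photon number $\delta j$. The coherent state contributes the factor $e^{-\delta j\kappa\chi}$ to the Chernoff bound at $s^*$ [18], where
$$\chi=\frac{(1-b^{s^*})(1-b^{1-s^*})}{1-b}>0.$$
So $P(\sigma_j)\le e^{-(j-1)E_{\rm T}-j\delta\kappa\chi}$.

The coherent state has at most $\delta j+1$ photons with probability bounded away from zero. By (18),
$$\Pr\nolimits_{\sigma_j}[\hat N\le jN_S+1]\ge e^{-jD(N_S-\delta)-o(j)}.$$
Since $E_{\rm T}\le E^*$, (2) shows that $E_{\rm T}+\delta\kappa\chi\le N_S\log(1/b)$ for small $\delta$. Lemma 5 then gives
$$E^*\ge E_{\rm T}+\delta\kappa\chi-2D(N_S-\delta).$$
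The last term is $O(\delta^2)$, which proves part 1). Taking $\delta=\kappa\chi N_S(N_S+1)/2$ and letting $\kappa\to0$ yields
$$E^*-E_{\rm T}\ge(1+o(1))\,\frac{\kappa^2}{4}N_S(N_S+1)\big(\sqrt{N_B+1}-\sqrt{N_B}\big)^4 .$$

#### 3) Upper bound on $E^*$

Here $\kappa$ is small, and the constants $c,C,C',A$ depend only on $N_S$ and $N_B$. Put $\beta=\log(1/a)=O(\kappa)$. Fix $0<R<E^*\le N_S\beta$ and $\eta>0$. As in the proof of Theorem 1, Lemma 5 supplies a profile $u$ satisfying (12). We compare $u^{\rm T}$ with $u$ in each block.

*Truncating the blocks.* For any $z>0$,
$$\sum_j\binom mj\binom{n'}{j}x^j\le(1+z)^m(1+x/z)^{n'}.$$
Take $z=1/(2N_B)$, so that $b(1+z)=(1+b)/2$ and $x/z=O(\kappa)$. Summing (14) over $q$ with the help of (16) gives, under either hypothesis,
$$P_h(m|k)\le e^{C\kappa(n+k)}\Big(\frac{1+b}2\Big)^m.$$
If $p=k-m\le2nN_S$, this is at most $e^{C'\kappa n-cm}$. Choose $A$ large. For large $n$, under either profile and either hypothesis, the event $\{p\le2nN_S,\ m>A\kappa n\}$ then has weight at most $e^{-2nN_S\beta}$.

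Let $\tilde P[\cdot]$ be the sum (5) restricted to $p\le2nN_S$, with every block compressed to $m\le A\kappa n$. Under $u^{\rm T}$, the omitted blocks have weight at most $e^{-nD(2N_S)}\le e^{-nN_S\beta}$. By (10),
$$\tilde P[u]\le P_n[u]+2e^{-nN_S\beta},\qquad P_n[u^{\rm T}]\le\tilde P[u^{\rm T}]+3e^{-nN_S\beta}. \tag{19}$$

*Comparing the profiles.* In each compressed block, apply Lemma 2 with $F_k^2=u^{\rm T}_k/u_k$, taking $M$ and $\delta$ to be the largest and smallest $F_k^2$. For $y=k/n\le3N_S$, the bounds (12), (18) and $u_k\le1$ give
$$-D(y)-o(1)\le\frac1n\log F_k^2\le-D(y)+\beta|y-N_S|+\eta+o(1).$$
Therefore $\tilde P[u^{\rm T}]\le e^{n(\Gamma+2\eta+o(1))}\tilde P[u]$, where
$$\Gamma=\max_{\substack{y,y'\in[0,3N_S]\\|y-y'|\le A\kappa}}\big[D(y')-2D(y)+2\beta|y-N_S|\big]\ge0.$$

Write $\omega=|y-N_S|$. On this interval $D(y)\ge c\omega^2$. If $\omega\le N_S/2$, Taylor's theorem gives $D(y')\le D(y)+C(\kappa\omega+\kappa^2)$. The bracket is then at most
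$$-c\omega^2+C'(\kappa\omega+\kappa^2)\le O(\kappa^2).$$
If $\omega>N_S/2$, uniform continuity of $D$ makes the bracket negative for small $\kappa$. So $\Gamma=O(\kappa^2)$.

Combining this with (12) and (19) gives $E_{\rm T}\ge R-2\eta-\Gamma$. Letting $\eta\to0$ and $R\to E^*$ yields $E^*-E_{\rm T}\le\Gamma=O(\kappa^2)$, which completes the proof. ∎
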